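# Detecting an arbitrary planted subgraph: a short proof by star forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elimelech and Huleihel determined when an arbitrary graph planted in a dense Erdős–Rényi graph can be detected. The answer depends only on its number of edges, its maximum degree and its maximum subgraph density. We give a short, self-contained proof of their theorem, with the same constants in the density thresholds. Both of their lower bounds follow from one inequality, which rests on the fact that every graph without isolated vertices has a spanning star forest. The same argument strengthens their low-degree lower bound and closes the gap they left in the sparse regime.

## 1. Introduction

### The problem

We identify a graph $H$ on $[n]$ with its edge set. We write $|H|$ for its number of edges, $V(H)$ for the set of vertices that its edges cover, and $v(H)=|V(H)|$. Let $\Gamma$ be a nonempty graph on $[n]$ with maximum degree $\Delta$, and put
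$$k=v(\Gamma),\qquad m=|\Gamma|,\qquad \mu=\max_{\emptyset\ne H\subseteq\Gamma}\frac{|H|}{v(H)}.$$
Let $0<q<p\le 1$. Write
$$\chi=\frac{(p-q)^2}{q(1-q)},\qquad d(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$$
for the chi-square and Kullback–Leibler divergences. All of $\Gamma,p,q$ may depend on $n$.

Under the null law $Q$ we observe $G\sim\mathcal G(n,q)$. Under the planted law $P$, a uniformly random copy $A$ of $\Gamma$ in $K_n$ is drawn first. Pairs then become edges of $G$ independently, with probability $p$ in $A$ and probability $q$ outside $A$.

The *risk* of a test is the sum of its two error probabilities. *Strong detection is possible* if the least risk tends to $0$. *Weak detection is impossible* if it tends to $1$.

**Theorem 1** (Elimelech–Huleihel [3, Theorems 1 and 7]). *Let $\chi=\Theta(1)$ and fix $\varepsilon>0$.*

1. *If $\mu\ge\alpha\log k$ for some $\alpha=\alpha_n=\Omega(1)$, then weak detection is impossible when*
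$$\mu\le\frac{(1-\varepsilon)\alpha}{2+\alpha\log(1+\chi)}\,\log n .$$
2. *If $\mu=o(\log k)$, then weak detection is impossible when $\max(m,\Delta^2)\le n^{1-\varepsilon}$.*
3. *Suppose $p-q\ge\delta$ for a constant $\delta>0$. Then strong detection is possible when*
$$m/n\to\infty,\qquad\text{or}\qquad \Delta^2\ge 4\delta^{-2}n\log n,\qquad\text{or}\qquad \mu\ge\frac{(1+\varepsilon)\log n}{d(p\|q)} .$$
*In particular, it is possible when $\max(m,\Delta^2)\ge n^{1+\varepsilon}$.*

The condition $p-q\ge\delta$ is part of the dense regime in [3, §5.3], and it cannot simply be dropped. For $p=n^{-3}$ and $q=n^{-6}$ we have $\chi\to1$, yet $G$ is empty with high probability under both laws.

### Previous work

The substance of Theorem 1 lies in the lower bounds, and above all in part 2. The only proof I know is the original one, which has three stages.

- It bounds the second moment of the likelihood ratio in terms of the vertex cover number $\tau$ of $\Gamma$. This uses an enumeration of subgraphs by vertices, edges and components, a bound on the number of connected sets, the Hardy–Ramanujan estimate for partitions, and a case analysis.
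- That bound suffices only for "balanced" graphs, those with $\tau\Delta\approx m$. So $\Gamma$ is decomposed by degree into $O(1/\varepsilon)$ pieces.
- Hölder's inequality is applied over all pairs of pieces, and the enumeration is repeated for the overlap of two different graphs.

Appendix A.2 of [3] gives another argument, but only for $\Delta=o(\log n)$.

Earlier, Javadi and Montanari [5] treated $p=1$ with $q$ fixed. They scanned for the densest subgraph of $\Gamma$, and proved impossibility when $\mu\log(1/q)+\frac52\log k\le(1-\varepsilon)\log n$. Yu, Zadik and Zhang [8] showed, for $p=1$ and $q=\Omega(1)$, that signed star counts are optimal among polynomials of constant degree. Their result suggests that stars should control the problem, but it does not bound the full second moment. More recently, Chen and Li [2] bounded a noised second moment for $q=c/n$ by cutting large subgraphs into small pieces, under treewidth and low-degree hypotheses.

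### What is new

Let $L=dP/dQ$. We replace all three stages above by the following inequality, which needs no assumption on the parameters.

**Theorem 2.** *For all $n,p,q,\Gamma$, with $w=(1+\chi)^{\mu}$,*
$$\log \mathbb E_Q L^2\;\le\;\frac{4e^2\chi\, w^2m^2}{n^2}\,\exp\!\Big(\frac{e\chi\, w\Delta^2}{n}\Big).\tag{1}$$

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1. These two sections are the whole proof. They use nothing from [3], and the only results quoted are standard tail bounds for sums of independent bits and Pinsker's inequality.

Section 4 is not needed for Theorem 1. It uses the same argument to improve on [3] in three ways:

- The low-degree lower bound extends from degree $O(\log n)$ to degree $c\log^2n/\chi$.
- The sparse-regime threshold exponent is determined for every family of planted graphs considered in [3, Theorem 3].
- In part 2 of Theorem 1, the condition $m\le n^{1-\varepsilon}$ is relaxed to $m=o(n)$.

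## 2. Proof of Theorem 2

Put $\pi(H)=\Pr(H\subseteq A)$. This depends only on the isomorphism type of $H$.

**Step 0: the standard second moment formula** (compare [1, 3, 6]). For a pair $f$, let $G_f$ indicate that $f\in G$, and let $\xi_f=(G_f-q)/\sqrt{q(1-q)}$. The likelihood ratio of a single planted pair is $1+\sqrt\chi\,\xi_f$. Hence
$$L=\mathbb E_A\prod_{f\in A}(1+\sqrt\chi\,\xi_f)=\sum_{H\subseteq K_n}\chi^{|H|/2}\,\pi(H)\prod_{f\in H}\xi_f .$$
The products $\prod_{f\in H}\xi_f$ are orthonormal under $Q$, so
$$\mathbb E_QL^2=\sum_{H\subseteq K_n}\chi^{|H|}\pi(H)^2=\mathbb E_A\sum_{H\subseteq A}\chi^{|H|}\pi(H)=\sum_{H\subseteq\Gamma}\chi^{|H|}\pi(H).\tag{2}$$

**Step 1: reduce to star forests.** Given $H\subseteq\Gamma$, choose a minimal $F\subseteq H$ with $V(F)=V(H)$. Every edge of $F$ has an endpoint of degree one in $F$, since otherwise it could be deleted. So $F$ is a *star forest*, a vertex-disjoint union of stars. (This observation on edge covers is classical; see [4].)

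We have $\pi(H)\le\pi(F)$. Also $R=H\setminus F$ lies in the induced graph $\Gamma[V(F)]$, which has at most $\mu\,v(F)$ edges. Since the pair $(F,R)$ determines $H$,
$$\mathbb E_QL^2\le\sum_F\chi^{|F|}\pi(F)\sum_{R\subseteq\Gamma[V(F)]}\chi^{|R|}\le\sum_F\chi^{|F|}\,w^{v(F)}\,\pi(F).\tag{3}$$
Here $F$ ranges over the star forests in $\Gamma$, including the empty one.

**Step 2: bound each term by a product over its stars.** A star with $t\ge1$ edges has at most
$$a_t=2m\Delta^{t-1}$$
edge-preserving maps into $\Gamma$. Indeed, there are $2m$ choices for the oriented image of one edge, and at most $\Delta$ choices for each further leaf.

Now $\pi(F)$ is the probability that a uniformly random injection $V(F)\to[n]$ maps $F$ into $\Gamma$. With $v=v(F)$, the number of injections is
$$n(n-1)\cdots(n-v+1)\ge (n!)^{v/n}\ge(n/e)^v.$$
Therefore
$$\chi^{|F|}w^{v(F)}\pi(F)\le\prod_{S\text{ a component of }F}z_{|S|},\qquad\text{where } z_t=\chi^t\Big(\frac{ew}{n}\Big)^{t+1}a_t .$$

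**Step 3: sum.** A star forest is determined by its set of components. The graph $\Gamma$ contains at most $a_t/t!$ stars with $t$ edges, since each is the image of at least $t!$ of the maps just counted. So
$$\mathbb E_QL^2\le\prod_{\text{stars }S\subseteq\Gamma}(1+z_{|S|})\le\exp\Big(\sum_{t\ge1}\frac{a_tz_t}{t!}\Big).$$
Finally,
$$\sum_{t\ge1}\frac{a_tz_t}{t!}=\frac{4e^2\chi w^2m^2}{n^2}\sum_{t\ge1}\frac1{t!}\Big(\frac{e\chi w\Delta^2}{n}\Big)^{t-1},$$
which is at most the right side of (1). ∎

## 3. Proof of Theorem 1

### Lower bounds

The least risk equals $1-\frac12\mathbb E_Q|L-1|$, which is at least $1-\frac12\sqrt{\mathbb E_QL^2-1}$ by Cauchy–Schwarz. Since $\chi=O(1)$, inequality (1) shows that weak detection is impossible whenever
$$w\cdot\max(m,\Delta^2)=o(n).\tag{4}$$

In part 1 we have $\max(m,\Delta^2)\le k^2\le e^{2\mu/\alpha}$. The left side of (4) is therefore at most
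$$\exp\big(\mu\,[\log(1+\chi)+2/\alpha]\big)\le n^{1-\varepsilon}.$$

In part 2 we have $\mu=o(\log n)$, so $w=n^{o(1)}$. The left side of (4) is then at most $n^{1-\varepsilon+o(1)}$. ∎

### Upper bounds

We use the usual count, degree and scan tests, as in [3], and analyse them together.

Let $X$ be a sum of $M$ independent bits. Hoeffding's inequality bounds each of $\Pr(X\ge\mathbb EX+u)$ and $\Pr(X\le\mathbb EX-u)$ by $e^{-2u^2/M}$. If every bit has mean $q$ and $x\ge q$, Chernoff's bound gives $\Pr(X\ge xM)\le e^{-Md(x\|q)}$.

Let $\mathcal S$ be a family of at most $N$ graphs on $[n]$, each with $M$ edges. Suppose every copy of $\Gamma$ shares exactly $h$ edges with some member of $\mathcal S$. Declare "planted" if
$$|G\cap S|\ge qM+(p-q)h/2\quad\text{for some }S\in\mathcal S.$$
Under $Q$, each of these counts has mean $qM$. Under $P$, given $A$, one of them has mean $qM+(p-q)h$. Hoeffding's inequality and a union bound give
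$$\text{risk}\le(N+1)\exp\Big(-\frac{(p-q)^2h^2}{2M}\Big).\tag{5}$$

Let $\Gamma_0\subseteq\Gamma$ attain $\mu$, and put $v=v(\Gamma_0)$. We take three families.

| $\mathcal S$ | $N$ | $M$ | $h$ | (5) tends to $0$ if |
|---|---|---|---|---|
| $\{K_n\}$ | $1$ | $\binom n2$ | $m$ | $m/n\to\infty$ |
| spanning stars of $K_n$ | $n$ | $n-1$ | $\Delta$ | $\Delta^2\ge4\delta^{-2}n\log n$ |
| copies of $\Gamma_0$ | $n^v$ | $\mu v$ | $\mu v$ | $\mu\ge4\delta^{-2}\log n$ |

It remains to improve the constant in the last row. Since $p-q\ge\delta$ and $\chi=O(1)$, the number $q$ is bounded away from $0$ and $1$. Thus $x\mapsto d(x\|q)$ is bounded and uniformly continuous on $[0,1]$, uniformly in $n$. Also $d(p\|q)\ge2\delta^2$ by Pinsker's inequality. So there is a fixed $\eta\in(0,\delta)$ with
$$(1+\varepsilon)\,d(p-\eta\|q)\ge(1+\varepsilon/2)\,d(p\|q).$$
Run the third test with threshold $(p-\eta)\mu v$. If $\mu\ge(1+\varepsilon)\log n/d(p\|q)$, then $\mu\to\infty$. By the Chernoff and Hoeffding bounds, the risk is at most
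$$n^ve^{-\mu v\,d(p-\eta\|q)}+e^{-2\eta^2\mu v}\le n^{-\varepsilon v/2}+e^{-2\eta^2\mu v}\to0 .$$
This completes the proof of Theorem 1. ∎

## 4. Further consequences

### 4.1 General edge probabilities and low-degree polynomials

Let $L^{\le D}$ be the orthogonal projection of $L$ in $L^2(Q)$ onto polynomials of degree at most $D$ in the edge indicators. Boundedness of its norm is the standard low-degree evidence for computational hardness [6]. The statements below are unconditional.

**Theorem 3.** *Let $p,q,\Gamma$ depend arbitrarily on $n$, and fix $\varepsilon>0$. In (a) and (b), assume that $\chi m^2\le n^{2-\varepsilon}$ and $\chi\Delta^2\le n^{1-\varepsilon}$.*

*(a) If $\chi\mu\le\frac\varepsilon3\log n$, then weak detection is impossible.*

*(b) If $\chi D\le(\frac\varepsilon3\log n)^2$, then $\mathbb E_Q(L^{\le D})^2\to1$, whatever the value of $\mu$.*

*(c) Suppose $p-q\le Kq(1-q)$ for a constant $K$, and let $C=16+20K$. Then strong detection is possible if $\chi m^2/n^2\to\infty$, or $\chi\Delta^2\ge Cn\log n$, or $\chi\mu\ge C\log n$.*

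*Proof.* (a) Here $w\le e^{\chi\mu}\le n^{\varepsilon/3}$, so the right side of (1) is $O(n^{-\varepsilon/3})$.

(b) Formula (2) holds for $L^{\le D}$ with all sums restricted to $|H|\le D$. So the inner sum in (3) may be restricted to $|R|\le D$. With $v=v(F)$, the graph $\Gamma[V(F)]$ has at most $v^2/2$ edges. Since $(2j)!\le(2D)^jj!$ for $j\le D$, the inner sum is at most
$$\sum_{j\le D}\frac{(\chi v^2/2)^j}{j!}\le\sum_{j\le D}\frac{(\chi Dv^2)^j}{(2j)!}\le e^{v\sqrt{\chi D}} .$$
Steps 2 and 3 do not depend on the value of $w$. Hence (1) holds for $L^{\le D}$ with $w=e^{\sqrt{\chi D}}\le n^{\varepsilon/3}$, and we conclude as in (a).

(c) Use the three tests of Section 3. Bernstein's inequality bounds the probability of a one-sided deviation $u$ by $\exp(-u^2/(2\sigma^2+2u/3))$, where $\sigma^2$ is the variance of the count. Since $p(1-p)\le q(1-q)+(p-q)$ and $h\le M$, we have, under $Q$ and under $P$ given $A$,
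$$\sigma^2\le(1+K)Mq(1-q),\qquad u=(p-q)h/2\le KMq(1-q)/2.$$
So (5) may be replaced by $(N+1)\exp(-2\chi h^2/(CM))$. The three rows of the table give the three conditions. ∎

**Low degree in the dense regime.** Let $\chi=\Theta(1)$ and $\max(m,\Delta^2)\le n^{1-\varepsilon}$. Part (b), applied with $\varepsilon/2$, gives $\mathbb E_Q(L^{\le D})^2\to1$ for all $D\le c\log^2n$, where $c>0$ is a constant. This contains the low-degree bound behind [3, Theorem 2], which is stated in [3, §6.4] for $D=O(\log n)$.

The order $\log^2n$ cannot be improved in general. For fixed $p,q$, a clique on a large constant times $\log n$ vertices is detectable, and its likelihood ratio has degree $O(\log^2n)$.

**Corollary 4** (sparse regime). *Let $q=\Theta(n^{-\gamma})$ and $p-q=\Theta(q)$, with $0<\gamma\le2$. Suppose that $k=n^{\beta+o(1)}$ with $\beta>0$, and that*
$$m=k^{x+o(1)},\qquad\Delta=k^{y+o(1)},\qquad\mu=k^{z+o(1)}.$$
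*Reading division by zero as $\infty$, put*
$$\beta^*=\min\Big\{\frac{2+\gamma}{2x},\ \frac{1+\gamma}{2y},\ \frac\gamma z\Big\}.$$
*Then weak detection is impossible if $\beta<\beta^*$, and strong detection is possible if $\beta>\beta^*$.*

*Proof.* Here $\chi=\Theta(n^{-\gamma})$. If $\beta<\beta^*$, all of $\chi m^2/n^2$, $\chi\Delta^2/n$ and $\chi\mu$ decay polynomially, so Theorem 3(a) applies. If $\beta>\beta^*$, one of them grows polynomially, so Theorem 3(c) applies. ∎

The upper bound here is due to [3, Theorem 3]. For $0<z<1$, the lower bound there has $2y+z$ in place of $2y$, and the authors note that their bounds do not match in general. Corollary 4 closes this gap.

### 4.2 The sharp threshold in the number of edges

Using spanning trees instead of stars removes the factor $w^2$ that multiplies $m^2$ in (1). Treating the overlap of two copies one component at a time is an old idea, used by Riordan [7] and in [3]. Here each component is anchored at an edge of $\Gamma$ rather than at a vertex of a vertex cover.

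**Theorem 5.** *Let $\rho=0$ if $\Gamma$ is a forest, and $\rho=\mu$ otherwise. If $e^2\chi(1+\chi)^\rho\Delta^2\le n$, then*
$$\log\mathbb E_QL^2\le 4e^4\chi m^2/n^2 .$$

*Proof.* The vertex set of a tree $T\subseteq\Gamma$ with $t$ edges spans at most $\rho(t-1)$ further edges of $\Gamma$. This is clear if $\Gamma$ is a forest. Otherwise, the number of further edges is at most $t(t-1)/2$ and at most $\mu(t+1)-t$. The first bound suffices when $t\le2\mu$, and the second when $t\ge2\mu$.

In Step 1, let $F$ consist of one spanning tree from each component of $H$. Every edge of $R=H\setminus F$ then lies within the vertex set of one tree. So the sum over $R$ costs at most $(1+\chi)^{\rho(t-1)}$ for each tree with $t$ edges.

The bound $a_t$ of Step 2 holds for every tree with $t$ edges, by mapping one edge and then adding one leaf at a time.

By Cayley's formula there are $(t+1)^{t-1}$ trees on the vertex set $[t+1]$. Each subtree of $\Gamma$ with $t$ edges arises from $(t+1)!$ pairs consisting of such a tree and an injective edge-preserving map into $\Gamma$. So the number of these subtrees is at most
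$$\frac{(t+1)^{t-1}a_t}{(t+1)!}\le\frac{e^{t+1}a_t}{(t+1)^2}.$$
Summing as in Step 3 gives
$$
\begin{aligned}
\log\mathbb E_QL^2&\le\sum_{t\ge1}\frac{e^{t+1}a_t}{(t+1)^2}\,\chi^t(1+\chi)^{\rho(t-1)}\Big(\frac en\Big)^{t+1}a_t\\
&=\frac{4e^4\chi m^2}{n^2}\sum_{t\ge1}\frac1{(t+1)^2}\Big(\frac{e^2\chi(1+\chi)^\rho\Delta^2}{n}\Big)^{t-1}.
\end{aligned}
$$
By hypothesis the last sum is at most $\sum_{t\ge1}(t+1)^{-2}<1$. ∎

In the dense regime, suppose that $\mu=o(\log n)$ and $\Delta^2\le n^{1-\varepsilon}$. Then weak detection is impossible if $m=o(n)$, and strong detection is possible if $m/n\to\infty$.

Next let $\Gamma$ be a forest, with $p=1-o(1)$ and $q=\Theta(n^{-\gamma})$ for $0<\gamma<1$. Then $\chi=\Theta(n^\gamma)$, so weak detection is impossible if $m=o(n^{1-\gamma/2})$ and $\Delta=o(n^{(1-\gamma)/2})$. This gives the lower bound of [3, Theorem 4(1)] without its balance hypothesis. We do not treat the other critical-regime statements of [3].
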